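\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oB}{\overline B}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Decomposition of Brownian loop-soups along arbitrary stopping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qian and Werner showed that the excursions of a critical planar Brownian loop-soup away from the outer boundary of a cluster form a Poisson point process. We determine the conditional law of the excursions away from an arbitrary stopping set of the clusters. It is a mixture of Poisson laws with signed intensities, directed by the Gaussian free field, and we characterize when it is a true Poisson law. This gives Poisson point processes of every intensity inside level lines that cut through the clusters. It also proves the parity-conditioned description that Qian and Werner predicted between an outer and an inner boundary.

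For every subcritical intensity, we show that the excursions away from a stopping set without one-point components never form a non-trivial Poisson point process.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background}

Our main result describes what remains of a planar Brownian loop-soup once its clusters have been explored in an arbitrary Markovian way. Qian and Werner \cite{QW1} treated the exploration that stops at the outer boundary of a cluster. At the critical intensity they found a Poisson point process of Brownian excursions. We shall see that this is one case of a strong Markov property that holds for all stopping sets, including those that the Brownian loops cross. We shall also see why the Poissonian description fails below the critical intensity.

\medbreak\noindent
{\bf Background on loop-soup clusters.}
Let $\Lambda$ be a Brownian loop-soup \cite{LW} with intensity $c\in(0,1]$ in the unit disc $\U$, normalized so that $c=1$ is critical. By a \emph{cluster} we always mean the closure of the union of a maximal family of loops connected by finite chains. The clusters are disjoint compact connected subsets of $\U$, and only finitely many exceed any given diameter \cite{SW}. We call their collection $\cC$. A \emph{face} is a connected component of the complement of a cluster in the Riemann sphere.

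For an open set $O\subset\U$, let $\Lambda_O$ be the set of loops contained in $O$. Let $\cE_O$ be the collection of the excursions that the other loops make in $O$. We give each excursion an independent fair orientation.

Let $O$ be the interior of the outer boundary $\gamma$ of the outermost cluster around the origin. The main theorem of \cite{QW1} says that, given $\gamma$, the configuration in $\overline O$ is conformally invariant and $\Lambda_O$ is an independent loop-soup. For $c=1$, it adds that $\cE_O$ has the trace of a Poisson point process of Brownian excursions with intensity $1/4$. This was upgraded from traces to point processes in \cite{QW2}. Qian \cite{Q} treated a portion of $\gamma$. Lehmkuehler, Qian and Werner \cite{LQW} treated several portions at $c=1$, where a parity constraint appears. For $c<1$, Enguehard \cite{En} computed the mean measure of $\cE_O$. All these results condition on boundaries of clusters.

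When $c=1$, each cluster $C$ carries a measure $\nu_C$ such that, for independent fair signs $\sigma_C$,
\[
\phi=\sum_{C\in\cC}\sigma_C\nu_C
\]
is a Gaussian free field (GFF) \cite{ALS3}. Its covariance is the Green's function $G_\U$ of $-\Delta$, and its height gap is $2\lambda=\sqrt{\pi/2}$.

\medbreak\noindent
{\bf Stopping sets.}
An open set $B$ is \emph{smooth} if $\oB\subset\U$ and $B$ is bounded by finitely many disjoint smooth Jordan curves. If $K$ is a compact set with finitely many components, $\cC+K$ denotes the collection obtained by adding these components to $\cC$ and merging the sets that intersect.

Consider a random closed set $A$ with $\partial\U\subset A\subset\overline\U$, and a random variable $X$ that records any further information. Put $\cA=\sigma(A,X)$. We say that $(A,X)$ is \emph{read from the clusters} if it is a function of $\cC$ and of a random variable independent of $(\Lambda,\sigma)$. A bounded $\cA$-measurable variable is \emph{$B$-admissible} if it vanishes whenever $A$ meets $\oB$.

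We call $(A,X)$ a \emph{stopping set} if it is read from the clusters and if, for each smooth $B$ and each $B$-admissible $W$, the variable $E[W\mid\cC]$ is a function of $\cC+\oB$. In words, an exploration that avoids $\oB$ does not depend on the clusters inside $B$.

\medbreak\noindent
{\bf Signed excursion measures.}
Our Brownian motions have generator $\Delta$. Let $\mu^O_{x,y}$ be the Brownian measure on paths from $x$ to $y$ in $O$, whose mass is $G_O(x,y)$. We drop the superscript when $O=\U$.

Suppose first that $O$ is smooth and that $h$ is harmonic in $O$ and continuous on $\overline O$. For $x,y\in\partial O$, let $N_{x,y}$ be the measure on excursions from $x$ to $y$, whose mass is $\partial_{n_x}\partial_{n_y}G_O(x,y)$. We put
\[
M_h=\frac12\iint h(x)h(y)\,N_{x,y}\,dx\,dy .
\]

We need this object for all open sets $O$ and all harmonic functions $h$. Let $Q\subset O$ be the closure of a smooth set; the letter $Q$ always denotes such a set. The \emph{core} of an excursion that hits $Q$ is its part between its first and last visits to $Q$. A function $g$ of the core is extended by $0$ to the excursions that miss $Q$. Let $q_h$ be the signed measure on $\partial Q$ such that $G_Oq_h=h$ on $Q$, and define
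\begin{equation}\label{eM}
M_h(g)=\frac12\iint q_h(du)\,q_h(dv)\,\mu^O_{u,v}(g).
\end{equation}
In the smooth case, this agrees with the previous definition by \eqref{ecore} below. When $h\ge0$, it is the usual positive measure on $h$-excursions. For a constant $h=a$, it is the excursion measure with intensity $(a/4\lambda)^2$ in the normalization of \cite{QW1}.

\medbreak\noindent
{\bf Decomposition along a stopping set.}
Here is the main result. Its first item is easy, and the content lies in the other three.

\begin{theorem}\label{main}
Let $c\in(0,1]$, let $(A,X)$ be a stopping set, and put $O=\U\setminus A$.
\begin{enumerate}
\item Given $\cA$ and the loops that meet $A$, the collection $\Lambda_O$ is a loop-soup with intensity $c$ in $O$.
\item If $c=1$, then $A$ is a local set of $\phi$. Its harmonic function is $h=\sum_C\sigma_Ch_C$, where the $h_C$ are non-negative harmonic functions in $O$ determined by $(A,\cC)$. In a component $O'$ of $O$, the function $h_C$ vanishes unless $C$ meets both $O'$ and $\partial O'$. For each $Q$ and each measurable function $g$ of the core with values in $[0,1]$,
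\begin{equation}\label{emain}
E\Big[\prod_{e\in\cE_O}(1-g(e))\;\Big|\;\cA\Big]=E\big[\exp(-M_h(g))\;\big|\;\cA\big]\qquad\hbox{on }\{Q\subset O\}.
\end{equation}
\item Let $c=1$, and suppose that almost surely at most one $h_C$ is non-zero in each component of $O$. Then, given $\cA$ and $|h|$, the collection $\cE_O$ is a Poisson point process with intensity $M_{|h|}$. Conversely, if $\cE_O$ is a Poisson point process given $\cA$, then this condition on the $h_C$ holds.
\item Let $c<1$, and suppose that no connected component of $A$ is a single point. Then almost surely, the conditional law of $\cE_O$ given $\cA$ is not that of a Poisson point process with non-zero intensity.
\end{enumerate}
\end{theorem}

Formula \eqref{emain} determines the conditional law of $\cE_O$. It requires no regularity or connectedness of $A$, and $h$ may be unbounded or change sign. The Poisson point process of \cite{QW1,QW2} is the case $h=\pm2\lambda$ in the interior of $\gamma$. Here are some other cases.

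\begin{corollary}\label{cor}
In the first three statements, $c=1$.
\begin{enumerate}
\item Condition on the first $n$ generations of the nested CLE$_4$ of $\phi$ and on the absolute values of their labels. The excursions of $\Lambda$ inside the loops of generation $n$ form independent Poisson point processes. In a loop with label $\pm2\lambda k$, the intensity is $k^2/4$.
\item Let $0\le a<2\lambda<b$ with $b-a\ge2\lambda$. Inside the outer boundary of each outermost cluster $C$, explore the two-valued set of $\sigma_C\phi$ with boundary values $a$ and $b$. Given these sets and their values, the excursions in the complementary components form independent Poisson point processes, with intensities $(a/4\lambda)^2$ and $(b/4\lambda)^2$ respectively. Every positive intensity arises in this way.
\item Let $(A,X)$ be a stopping set such that $O$, when non-empty, is the complement of the disjoint closures of finitely many faces $F_1,\ldots,F_k$. Given $\cA$, the collection $\cE_O$ is a Poisson point process with intensity $1/4$, conditioned on the event that for each $j$ an even number of excursions have exactly one endpoint on $\partial F_j$.
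\item For every $c<1$, the excursions away from $\gamma$ do not form a Poisson point process given $\gamma$.
\end{enumerate}
\end{corollary}

The third statement contains the description of the annulus between an outer and an inner boundary that was predicted in \cite[Section 5.3]{QW1}. The fourth was predicted in \cite[Section 5.2]{QW1}, on the basis of a cut-point argument for the limit $c\to0$.

\medbreak\noindent
{\bf Stopping sets and local sets.}
At $c=1$, the stopping assumption cannot be weakened. We shall prove that, for a set read from the clusters, three properties are equivalent: being a stopping set, being a local set of $\phi$, and satisfying item (1) of the theorem. So the whole decomposition holds as soon as its easy first item does.

Several earlier ideas are used. The special role of $c=1$ comes from the rewiring property of Werner \cite{W1} (see also \cite{CL}). On cable graphs, decompositions into excursions with parity constraints appear in \cite{Ai,W2}. In the continuum, \cite{ALS2} represents the square of a GFF with non-negative boundary values by an auxiliary Poisson point process and loop-soup, whereas we identify the excursions of the given loop-soup. Our main external input is the theorem of Aru, Lupu and Sep\'ulveda \cite{ALS3} recalled in Section \ref{S3}, which builds on \cite{Lu,QW1}.

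\medbreak
Section \ref{S2} contains the facts that hold for all $c$, including item (1). Section \ref{S3} proves the equivalence just mentioned. We finish the proof of Theorem \ref{main} in Section \ref{S4} and deduce Corollary \ref{cor} in Section \ref{S5}. Section \ref{S6} contains some remarks.

\section{Conditioning the loop-soup on a stopping set}\label{S2}

Throughout this section, $c\in(0,1]$ is arbitrary.

We first note that sets can be added to the clusters in any order. Let $\cX$ be a countable family of compact connected sets. Call a partition of $\cX$ separated if the closures of the unions of its classes are disjoint. The common refinement of all separated partitions is separated, and we write $[\cX]$ for the corresponding collection of closed sets. A separated partition of $\cX\cup\cY$ induces one of $\cX$, so that $[[\cX]\cup\cY]=[\cX\cup\cY]$. We have $[\Lambda]=\cC$, and by local finiteness $\cC+K$ is obtained by applying $[\cdot]$ to $\cC$ and the components of $K$. In particular, $\cC+\oB$ is a function of $\Lambda\setminus\Lambda_B$.

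Fix a countable family of smooth sets that is rich enough to exhaust every open subset of $\U$. Choose in this family, as measurable functions of $A$, sets $B_n$ that increase to $O=\U\setminus A$ and satisfy $\oB_n\subset O$. We take them connected when $O$ is connected. If $W$ is bounded and $\cA$-measurable, then $W\one_{B_n=B}$ is $B$-admissible.

\begin{lemma}\label{lmarkov}
Let $(A,X)$ be read from the clusters. Item (1) of Theorem \ref{main} holds if and only if $E[W\mid\cC]$ is a function of $\Lambda\setminus\Lambda_B$ for all smooth $B$ and all $B$-admissible $W$. In particular, it holds for stopping sets.
\end{lemma}

\begin{proof}
We have $E[W\mid\cC]=E[W\mid\Lambda]$, and $\Lambda_B$ is independent of $\Lambda\setminus\Lambda_B$. The condition therefore says that, on $\{A\cap\oB=\emptyset\}$, the collection $\Lambda_B$ is a loop-soup in $B$ given $\cA$ and $\Lambda\setminus\Lambda_B$. This follows from item (1) by restriction. It implies item (1) when applied to $B_n$ with $n\to\infty$.
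\end{proof}

The next observation provides examples. Its argument comes from the proof of \cite[Lemma 4]{QW1}.

\begin{lemma}\label{lface}
The collections $\cC$ and $\cC+\oB$ have the same faces $F$ with $\overline F\cap\oB=\emptyset$.
\end{lemma}

\begin{proof}
If $F$ is such a face of $\cC$, no cluster in $F$ meets $\oB$, so $F$ is still a face after merging. Conversely, let $F$ be such a face of a merged set. Its boundary is connected and at positive distance from $\oB$. It is thus covered by finitely many disjoint clusters, and so lies in one of them. Then $F$ is a face of that cluster.
\end{proof}

For instance, list in increasing order the unbounded faces whose closure avoids the origin, and let $F_1$ be the $N$-th one. By Lemma \ref{lface}, $\overline F_1\cap\overline\U$ is a stopping set. For $N=1$, its complement is the interior of $\gamma$. List also in increasing order the bounded faces that contain a given disc around the origin, and let $F_2$ be the $N'$-th one. Then $(\overline F_1\cup\overline F_2)\cap\overline\U$ is a stopping set, where we take $\overline\U$ if $F_2$ does not exist. The indices may be stopping times for the two lists. This is the exploration of \cite[Section 5.3]{QW1}.

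\medbreak
We now count excursions in a fixed smooth set $B$, using the standard path decompositions of \cite[Chapter 5]{La}. For $z\in B$ and $x\in\partial B$, let $\mu^B_{z,x}$ be the measure on paths from $z$ to $x$ in $B$, whose mass is the Poisson kernel $P(z,x)$. Write $\oplus$ for concatenation. Cutting at the first and last visits to $\partial B$ gives
\begin{equation}\label{eexit}
\mu_{z,z'}-\mu^B_{z,z'}=\iint\mu^B_{z,x}\oplus\mu_{x,y}\oplus\mu^B_{y,z'}\,dx\,dy .
\end{equation}
Cutting at the first and last visits to $Q\subset B$ gives, with $q_x=q_{P(\cdot,x)}$,
\begin{equation}\label{ecore}
N_{x,y}(g)=\iint q_x(du)\,q_y(dv)\,\mu^B_{u,v}(g).
\end{equation}

Take distinct excursions $e_1,\ldots,e_m$, and label the beginning and the end of $e_i$ by $2i-1$ and $2i$. Erasing these excursions from their loops leaves $m$ paths. They define a pairing of $\{1,\ldots,2m\}$, which we call the \emph{link} of $(e_1,\ldots,e_m)$. Let $\pi_0=\{\{1,2\},\{3,4\},\ldots\}$, and let $\ell(\pi,L)$ be the number of cycles in the union of two pairings $\pi$ and $L$.

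\begin{lemma}\label{lmecke}
Let $\Psi$ be a bounded measurable function, and let $g_1,\ldots,g_m$ be bounded measurable functions of the core. For each pairing $L$,
\[
E\Big[\Psi(\cC+\oB)\sum\one_{\mathrm{link}=L}\prod_{i}g_i(e_i)\Big]
=\frac{c^{\ell(\pi_0,L)}}{2^m}\int_{(\partial B)^{2m}}Z_L(x)\prod_iN_{x_{2i-1},x_{2i}}(g_i)\,dx ,
\]
where the sum is over $m$-tuples of distinct elements of $\cE_B$, and
\[
Z_L(x)=\int E\Big[\Psi\Big(\cC+\oB+\bigcup\omega_{ab}\Big)\Big]\prod_{\{a,b\}\in L}\mu_{x_a,x_b}(d\omega_{ab}).
\]
\end{lemma}

\begin{proof}
The loop-soup is a Poisson point process whose intensity is $c/2$ times the measure on oriented unrooted loops. Under this measure, marking $j$ times in cyclic order according to Lebesgue measure gives $\int\prod_i\mu_{z_i,z_{i+1}}dz$, with indices modulo $j$. The marks lie in distinct excursions exactly when all $z_i$ are in $B$ and all $j$ pieces leave $B$. Apply \eqref{eexit} to each piece, and recall that $\int_B\mu^B_{x,z}\oplus\mu^B_{z,y}\,dz$ is $N_{x,y}$ with one marked time. It follows that loops with $j$ distinguished excursions in cyclic order are described by $\int\prod_i(N_{x_i,y_i}\otimes\mu_{y_i,x_{i+1}})\,dx\,dy$.

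Now apply the multivariate Mecke formula to the $\ell=\ell(\pi_0,L)$ loops that carry the $e_i$. It gives a factor $(c/2)^\ell$. There are $2^\ell$ ways to orient the cycles. For each of them, the fair orientations of the excursions are the required ones with probability $2^{-m}$. Finally, the $e_i$ lie in $\oB$, so they do not affect $\Psi$.
\end{proof}

In particular, the number of excursions in $\cE_B$ that hit $Q$ has finite moments of all orders.

We shall pass from $B_n$ to $O$ by the following remark. Once $Q\subset B_n$, the number of elements of $\cE_{B_n}$ that hit $Q$ is finite and non-increasing in $n$. Each core of an element of $\cE_O$, and each loop of $\Lambda_O$, is a compact subset of $O$. Hence
\begin{equation}\label{estab}
\hbox{for all large $n$, the collections $\cE_{B_n}$ and $\cE_O$ have the same cores, with the same links.}
\end{equation}

\section{Loop-soup / GFF / local set couplings}\label{S3}

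In this section $c=1$. We begin with the known facts that we shall use.

\medbreak
{\sl (a) Clusters and the GFF} \cite[Theorems 1--3]{ALS3}.
For each cluster $C$, the Minkowski content
\[
\nu_C(f)=\lim_{r\to0}\frac12|\log r|^{1/2}\int f(z)\one_{d(z,C)\le r}\,dz
\]
exists. The series $\sum\sigma_C\nu_C$, ordered by decreasing diameter, converges almost surely as a distribution to a GFF $\phi$. The clusters and their signs are functions of $\phi$. The cable-graph GFFs $\phi^\delta$ on $\delta\Z^2\cap\U$ converge in law to $\phi$ along dyadic $\delta$. This holds jointly with the Hausdorff convergence, for each $k$, of their $k$-th largest sign cluster to the $k$-th largest element of $\cC$.

\medbreak
{\sl (b) Level lines} \cite{ASW,ALS1,ALS3}.
In the Miller--Sheffield coupling, $\phi$ and a nested CLE$_4$ with labels in $2\lambda\Z$ determine each other. The labels move by independent fair steps $\pm2\lambda$. Given the first $n$ generations, the field inside each loop of generation $n$ is its label plus an independent GFF. The outer boundaries of clusters are the loops whose parent has label $0$, where $\partial\U$ has label $0$. The other boundaries of faces are the loops with label $0$.

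Given its outer boundary and its sign, a cluster $C$ is the first passage set of $\sigma_C\phi$ from $2\lambda$ down to $0$. The two-valued sets of Corollary \ref{cor}(2) are local sets determined by the field, and the first passage set is obtained by continuing their exploration.

\medbreak
{\sl (c) Local sets} \cite[Lemma 3.9]{SS}.
For a smooth set $B$, write $\phi=\phi^B+\phi_B$. Here $\phi^B$ is a GFF in $B$, and $\phi_B$ is independent of it and equal in $B$ to a harmonic function $h_B$. We call $(A,X)$ \emph{local} if $E[W\mid\phi]$ is a function of $\phi_B$ for all $B$ and all $B$-admissible $W$. This is the usual notion, with the extra variable $X$.

For a local set, $\phi^{B_n}$ is a GFF in $B_n$ given $\cA$. So for $n'>n$, the difference $h_{B_n}-h_{B_{n'}}$ is conditionally a centered Gaussian function in $B_n$, with covariance $G_{B_{n'}}-G_{B_n}$. It follows that $h_{B_n}$ converges in probability, locally uniformly in $O$. The limit is the harmonic function $h$ of the local set. Given $\cA$, the field $\phi-h$ is a GFF in $O$.

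\medbreak
The goal of this section is the following equivalence.

\begin{proposition}\label{pequiv}
Let $(A,X)$ be read from the clusters. The following are equivalent:
\begin{itemize}
\item[(i)] item (1) of Theorem \ref{main} holds;
\item[(ii)] $(A,X)$ is local for $\phi$;
\item[(iii)] $(A,X)$ is a stopping set.
\end{itemize}
\end{proposition}

We need a version of the isomorphism of \cite{BFS,Dy} for the clusters (see \cite{JLQ,W2} for related two-point statements). For test functions $f$ and $f'$, put $\mu_{f,f'}=\iint f(x)f'(y)\mu_{x,y}\,dx\,dy$. We also write $\mu=\iint\mu_{x,y}\,dx\,dy$, and define $\mu^D$ in the same way in a disc $D$.

\begin{lemma}\label{ldynkin}
For all test functions $f_1,\ldots,f_{2m}$ and all bounded measurable $\Psi$,
\begin{equation}\label{edynkin}
E\Big[\Psi(\cC)\prod_a\phi(f_a)\Big]=\sum_L\int E\Big[\Psi\Big(\cC+\bigcup\omega_{ab}\Big)\Big]\prod_{\{a,b\}\in L}\mu_{f_a,f_b}(d\omega_{ab}),
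\end{equation}
where the sum is over all pairings. In particular, adding finitely many independent $\mu$-distributed paths to $\cC$ gives a law that is absolutely continuous with respect to that of $\cC$.
\end{lemma}

\begin{proof}
On the cable graph, weighting the law of $(\phi^\delta)^2/2$ by $\prod_a\phi^\delta(x_a)$ amounts to adding the local times of paths that join the $x_a$ in pairs. This is the classical isomorphism, which follows from the Wick and Feynman--Kac formulas. Taking the closures of the components of the positivity set gives \eqref{edynkin} on the cable graph.

We may assume that the $f_a$ are non-negative. We may also assume that $\Psi$ is continuous for the vague topology, where a collection of clusters is viewed as a point measure on compact sets of positive diameter. The left-hand side then converges as $\delta\to0$, by (a) and Gaussian moment bounds.

On the right-hand side, the path measures converge weakly by Donsker's theorem. We can thus couple everything so that the paths converge uniformly and the clusters, which are independent of them, converge as in (a). If a limiting path avoids a given cluster or another path, the same holds for small $\delta$. If it hits one, it almost surely does so before its final time. By the strong Markov property, it then makes arbitrarily small closed loops around the hitting point, in a way that is stable under uniform perturbations. So the approximating sets also intersect for small $\delta$. Finally, clusters of diameter less than $\eps$ change a merged set by at most $\eps$, and cannot join two paths that are further than $\eps$ apart. Hence the merged collections converge, and \eqref{edynkin} follows.

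For the last claim, note that all terms on the right are non-negative when $\Psi$ and the $f_a$ are.
\end{proof}

The main step is the next lemma.

\begin{lemma}\label{lblind}
Let $B$ be smooth. If a bounded variable $\Psi(\cC)$ is almost surely equal to a function of $\Lambda\setminus\Lambda_B$, then it is almost surely equal to a function of $\phi_B$.
\end{lemma}

\begin{proof}
Fix a disc $D\subset B$. A dot in place of an endpoint means that this endpoint is integrated with respect to area.

{\sl Step 1: adding an independent path in $D$ does not change $\Psi$.}
We have $\cC=[(\Lambda\setminus\Lambda_D)\cup[\Lambda_D]]$. The two parts are independent, and $\Psi(\cC)$ is almost surely a function of the first one. By Lemma \ref{ldynkin} in $D$, the law of $[\Lambda_D]+\omega'$ with $\omega'$ sampled from $\mu^D$ is absolutely continuous with respect to that of $[\Lambda_D]$. Hence $\Psi(\cC+\omega')=\Psi(\cC)$ almost everywhere. By Lemma \ref{ldynkin} in $\U$, this remains true if we first add independent $\mu$-distributed paths to $\cC$.

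Let $\Phi(K)$ be the integral of $E[\Psi(\cC+K+\omega_2+\cdots+\omega_m)]$, where each $\omega_i$ is integrated against some $\mu_{f_a,f_b}$. We have shown that
\begin{equation}\label{efree}
\Phi(\omega')=\Phi(\emptyset)\quad\hbox{and}\quad\Phi(\omega\cup\omega')=\Phi(\omega)\qquad\hbox{for $\mu\otimes\mu^D$-almost all }(\omega,\omega').
\end{equation}

{\sl Step 2: an initial piece in $D$ can be erased.}
Consider four paths with a common endpoint, under the measure
\[
\int_D\mu^D_{\cdot,z}(d\alpha)\,\mu^D_{\cdot,z}(d\alpha')\,\mu_{z,\cdot}(d\beta)\,\mu^D_{z,\cdot}(d\beta')\,dz .
\]
The image of this measure under the concatenations $(\alpha\beta,\alpha'\beta')$ is absolutely continuous with respect to $\mu\otimes\mu^D$. Indeed, it is dominated by the weak limit of the measures with densities $\iint p_\eps(\omega_s,\omega'_t)\,ds\,dt$, where $p_\eps$ is the heat kernel. These densities are bounded in $L^2$, because $G_\U$ is square-integrable.

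The same holds for $(\alpha'\beta,\alpha\beta')$, and the two pairs have the same union. So \eqref{efree} gives $\Phi(\alpha\beta)=\Phi(\alpha'\beta)$ almost everywhere. That is, $\Phi(\alpha\beta)=\Phi^*(\beta)$ for some function $\Phi^*$. Now cut a path into three pieces $\alpha,\alpha_1,\beta$, the first two in $D$. Almost everywhere,
\[
\Phi^*(\alpha_1\beta)=\Phi(\alpha\alpha_1\beta)=\Phi^*(\beta)=\Phi(\alpha_1\beta).
\]
The distribution of $\alpha_1\beta$ is equivalent to $\mu$ restricted to the paths that start in $D$. Thus $\Phi^*=\Phi$ almost everywhere, and
\begin{equation}\label{eerase}
\Phi(\alpha\beta)=\Phi(\beta)\qquad\hbox{for almost all }(\alpha,\beta).
\end{equation}

{\sl Step 3: Gaussian integration by parts.}
Let $f$ be a test function, and let $Y$ be a Brownian motion with exit times $\tau_D$ and $\tau_\U$. Consider the bounded function
\[
w(x)=\int f(y)\,\mu_{x,y}(\Phi)\,dy=E_x\int_0^{\tau_\U}f(Y_s)\,\Phi(Y[0,s])\,ds .
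\]
By \eqref{efree} and \eqref{eerase}, for almost all $t>0$ and $x\in D$,
\[
w(x)=E_x\Big[\one_{t<\tau_D}\Big(\Phi(\emptyset)\int_0^tf(Y_s)\,ds+w(Y_t)\Big)\Big]+O(P_x[\tau_D\le t]).
\]
The error is $o(t)$ uniformly on compact subsets of $D$. Integrate against $u\in C_c^\infty(D)$, divide by $t$, and let $t\to0$. This gives $\int(-\Delta u)w=\Phi(\emptyset)\int uf$. Inserting this in \eqref{edynkin} with $f_1=-\Delta u$, we obtain
\[
E\Big[\Psi(\cC)\,\phi(-\Delta u)\prod_{a\ge2}\phi(f_a)\Big]=\sum_{b\ge2}\Big(\int uf_b\Big)\,E\Big[\Psi(\cC)\prod_{a\ge2,\,a\ne b}\phi(f_a)\Big].
\]
When the total number of factors is odd, both sides vanish by symmetry. By a partition of unity, the identity extends to all $u\in C_c^\infty(B)$.

The identity says that $\Psi(\cC)$ is orthogonal to all Wick products that contain a factor $\phi(-\Delta u)$. These factors generate $\phi^B$, so such products span the orthogonal complement of $L^2(\sigma(\phi_B))$. The lemma follows.
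\end{proof}

\begin{proof}[Proof of Proposition \ref{pequiv}]
For a $B$-admissible $W$, put $\Psi=E[W\mid\cC]$, which is also $E[W\mid\phi]$. Lemma \ref{lmarkov} shows that (iii) implies (i). Lemmas \ref{lmarkov} and \ref{lblind} show that (i) implies (ii).

Assume (ii). Since $A$ is closed, we may suppose by bounded convergence that $W$ is $B'$-admissible for a smooth $B'\supset\oB$. Let $V$ be an open neighbourhood of $\U\setminus B'$ at positive distance from $B$. The restriction of $\phi$ to $V$ determines $\phi_{B'}$, so $\Psi=J(\phi|_V)$ for some measurable $J$.

Only finitely many clusters meet both $\oB$ and $V$. Let $\phi^+$ be the field obtained by giving them all the sign $+$. Given $\cC$, these signs are all $+$ with positive probability, independently of the other signs. Since $\Psi$ does not depend on the signs, $\Psi=J(\phi^+|_V)$ almost surely.

In $V$, the sum of the measures of these finitely many disjoint clusters is the Minkowski content of their union, which can be read from $\cC+\oB$. So $\phi^+|_V$ is a function of $\cC+\oB$ and of the signs of the clusters that avoid $\oB$. Averaging over these signs shows that $\Psi$ is a function of $\cC+\oB$. This is (iii).
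\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}}\label{S4}

\subsection{The critical intensity}
Let $c=1$. We first treat a deterministic smooth set $B\supset Q$.

\begin{lemma}\label{ldet}
Let $\Psi\ge0$ be a bounded function of $\cC+\oB$, and let $g$ be a function of the core with values in $[0,1]$. For all $t\in[0,2]$,
\[
E\Big[\Psi\prod_{e\in\cE_B}(1-tg(e))\Big]=E\big[\Psi\exp(-tM_{h_B}(g))\big].
\]
\end{lemma}

\begin{proof}
Near $Q$, a harmonic function is equal to its convolution with a fixed radial mollifier. So there is a bounded kernel $k$ with compact support in $B\times B$ such that, for all harmonic $h$ and $h'$,
\[
\iint q_h(du)\,q_{h'}(dv)\,\mu^B_{u,v}(g)=\iint k(z,z')h(z)h'(z')\,dz\,dz'.
\]
Sum the identity of Lemma \ref{lmecke} over $L$. Because $c=1$, all pairings get the same weight. With \eqref{ecore}, we obtain
\begin{equation}\label{emom}
E\Big[\Psi\sum\prod_{i=1}^mg(e_i)\Big]=2^{-m}\int Z(z)\prod_ik(z_{2i-1},z_{2i})\,dz,
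\quad Z(z)=\sum_L\int Z_L(x)\prod_aP(z_a,x_a)\,dx .
\end{equation}

We claim that $Z(z)=E[\Psi\prod_ah_B(z_a)]$ almost everywhere. Apply \eqref{edynkin} to test functions supported in $B$, and split each path measure by \eqref{eexit}. Pieces of path in $\oB$ do not affect $\Psi$. So, in the sense of distributions,
\[
E\Big[\Psi\prod_a\phi(z_a)\Big]=\sum_{\pi}Z\big((z_a)_{a\notin\pi}\big)\prod_{\{a,b\}\in\pi}G_B(z_a,z_b),
\]
where $\pi$ runs over partial pairings and $Z(\emptyset)=E[\Psi]$. By Lemma \ref{lblind}, $\phi^B$ is independent of $(\Psi,h_B)$. Wick's formula therefore gives the same expansion with $E[\Psi\prod_{a\notin\pi}h_B(z_a)]$ in place of $Z$. The claim follows by induction on $m$.

The right-hand side of \eqref{emom} is thus $E[\Psi M_{h_B}(g)^m]$. The variable $M_{h_B}(g)$ is a continuous quadratic form of a Gaussian function, so it has an exponential moment. Summing over $m$ proves the lemma for small $t$.

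Taking $\Psi=1$ and $g=1$ shows that the number of excursions that hit $Q$ also has an exponential moment. Since $|1-tg|\le1$ for $t\in[0,2]$, the left-hand side in the lemma is analytic in a complex neighbourhood of $[0,2]$. The right-hand side is the Laplace transform of a positive measure. By Landau's theorem, a finite endpoint of its interval of convergence is a singularity. It is therefore finite on $[0,2]$, and the two sides agree there.
\end{proof}

\begin{proof}[Proof of item (2)]
The set is local by Proposition \ref{pequiv}. Let $W\ge0$ be bounded, $\cA$-measurable, and zero unless $Q\subset B_{n_0}$. For $n\ge n_0$, apply Lemma \ref{ldet} to $\Psi=E[W\one_{B_n=B}\mid\cC]$, which is also the conditional expectation given $(\Lambda,\sigma)$. Summing over $B$ gives
\begin{equation}\label{en}
E\Big[W\prod_{e\in\cE_{B_n}}(1-tg(e))\Big]=E[W\exp(-tM_n)],
\end{equation}
where $M_n=M_{h_{B_n}}(g)$ is computed in $B_n$. By \eqref{estab}, the left-hand side converges to the same expression with $\cE_O$.

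We next check that $M_n\to M_h(g)$ in probability. Let $R_n$ be the harmonic function in $B_n\setminus Q$ with boundary values $h_{B_n}$ on $\partial Q$ and $0$ on $\partial B_n$. The density of $q_{h_{B_n}}$ is the normal derivative of $h_{B_n}-R_n$. This function vanishes on $\partial Q$ and converges uniformly near it. So the densities converge uniformly to that of $q_h$. Moreover, $\mu^{B_n}_{u,v}$ increases to $\mu^O_{u,v}$, whose mass is integrable on $\partial Q\times\partial Q$. The convergence follows.

Taking $t=2$ in \eqref{en} gives $E[We^{-2M_n}]\le E[W]$. This provides the uniform integrability needed to let $n\to\infty$ at $t=1$, and proves \eqref{emain}.

It remains to decompose $h$. Fix a rational point $z$ in a component $O'$ of $O$. The value $h_{B_n}(z)$ is the integral of $\phi$ against the harmonic measure of $B_n$ from $z$. Mollifying these measures, we find $A$-measurable test functions $\rho_n\ge0$ such that $\phi(\rho_n)\to h(z)$ in probability. Their supports lie in $O'$ and leave every compact subset of $O'$.

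Given $(A,\cC)$, each $\phi(\rho_n)=\sum\sigma_C\nu_C(\rho_n)$ is a Rademacher series. For such series, convergence in probability is equivalent to convergence of the coefficients in $\ell^2$, by the Paley--Zygmund inequality. Hence $h(z)=\sum\sigma_Ch_C(z)$, where $h_C(z)=\lim\nu_C(\rho_n)\ge0$ along a subsequence. The function $h_C$ is harmonic, because $2\sigma_Ch_C$ is the difference between $h$ and its value after flipping $\sigma_C$. Finally, if $C$ avoids $O'$ or is contained in $O'$, then $\nu_C(\rho_n)=0$ for large $n$.
\end{proof}

\begin{proof}[Proof of item (3)]
Suppose that at most one $h_C$ is non-zero in each component. Then $|h|=\sum h_C$ is a function of $(A,\cC)$, and $M_h=M_{|h|}$. On $\{A\cap\oB=\emptyset\}$, the function $h=\lim h_{B_n}$ is determined by $(A,\phi_B)$. So $(A,(X,|h|))$ is local and read from the clusters. It is a stopping set by Proposition \ref{pequiv}. For this stopping set, the right-hand side of \eqref{emain} is $\exp(-M_{|h|}(g))$. This is the Laplace functional of the required Poisson point process.

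Conversely, suppose that $\cE_O$ is Poisson given $\cA$. Let $Q$ be a rational disc, and work on $\{Q\subset O\}$. Formula \eqref{emain} with $g=1/2$ and $g=1$ shows that $\exp(-M_h(1)/2)$ has conditional variance zero. Hence $M_h(1)$ is $\cA$-measurable, and does not depend on the signs. For $C\ne C'$, the coefficient of $\sigma_C\sigma_{C'}$ in $M_h(1)$ is $\iint G_O\,dq_{h_C}\,dq_{h_{C'}}$. This is positive if both functions are non-zero in the component containing $Q$. So at most one of them is.
\end{proof}

\subsection{Subcritical intensities}
Let $c<1$. We shall show that the Poisson property forces the loops to visit their excursions in an exchangeable order, and that continuous Brownian loops cannot do this.

\begin{proof}[Proof of item (4)]
We may replace $O$ by its component containing a given rational point, keeping the same $\sigma$-field $\cA$. We work under the conditional law $P^*$ given $\cA$. Suppose that $\cE_O$ is a Poisson point process with non-zero intensity under $P^*$.

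{\sl Step 1: the form of the moments.}
For each $Q\subset O$ in a countable exhausting family, there are finite positive measures $\zeta_L$ on $(\partial Q)^{2m}$ such that
\begin{equation}\label{ezeta}
E^*\Big[\sum\one_{\mathrm{link}=L}\prod_ig_i(e_i)\Big]=\frac{c^{\ell(\pi_0,L)}}{2^m}\int\prod_i\mu^O_{u_{2i-1},u_{2i}}(g_i)\,\zeta_L(du),
\end{equation}
and such that the family $(\zeta_L)$ is covariant under all permutations of the $2m$ labels.

To see this, first replace $O$ by $B_n$ and integrate over an $\cA$-measurable subset of $\{B_n=B\}$. Then \eqref{ezeta} holds by Lemma \ref{lmecke} and \eqref{ecore}, with $\zeta_L=\int Z_L(x)\bigotimes_aq_{x_a}\,dx$. One recovers $\zeta_L$ from the left-hand side by taking the distribution of the endpoints and dividing by the Green's functions. So the assertion amounts to countably many linear identities, and it holds almost surely under $P^*$ for $B_n$. By \eqref{estab} and dominated convergence, the moment measures converge in total variation as $n\to\infty$. Also, $1/G_{B_n}$ converges boundedly to $1/G_O$ on $Q\times Q$. The assertion therefore passes to the limit.

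For $m=1$, put $\kappa=c\,\zeta_{\pi_0}$, a symmetric measure on $(\partial Q)^2$. The factorial moment measures of a Poisson point process are products. Summing \eqref{ezeta} over $L$ and permuting the labels, we get, for every pairing $\pi$,
\begin{equation}\label{egram}
\sum_Lc^{\ell(\pi,L)}\zeta_L(du)=\prod_{\{a,b\}\in\pi}\kappa(du_a,du_b).
\end{equation}

{\sl Step 2: the intensity is $M_v$ for a positive harmonic function $v$.}
Let $S,T\subset\partial Q$ be Borel sets, and let $m$ be even. Evaluate \eqref{egram} on $S^m\times T^m$. We average over $\pi$ in two ways: uniformly among the pairings that match the first $m$ labels with the last $m$, and uniformly among those that have no such pair.

For fixed $L$, reveal the pairs of $\pi$ one at a time. At each step, at most one of the allowed partners closes a cycle. So in both cases the mean of $\ell(\pi,L)$ is at most $2+2\log m$. Put $t=\sum_L\zeta_L(S^m\times T^m)$. By Jensen's inequality, both
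\[
\kappa(S\times T)^m\quad\hbox{and}\quad\big(\kappa(S\times S)\kappa(T\times T)\big)^{m/2}
\]
lie between $c^{2+2\log m}t$ and $t$. Taking $m$-th roots and letting $m\to\infty$ gives $\kappa(S\times T)^2=\kappa(S\times S)\kappa(T\times T)$. Using this also with $T=\partial Q$, we see that $\kappa=q\otimes q$ for a positive measure $q$.

In the interior of $Q$, the function $v=G_Oq$ is harmonic, and $v^2/2$ is the mean occupation density of $\cE_O$. So $v$ does not depend on $Q$, and it defines a positive harmonic function in $O$ with $q=q_v$. The intensity of $\cE_O$ is therefore $M_v$.

Note that $2M_v(e\hbox{ hits }Q)$ is the Dirichlet energy of $G_Oq_v$, which belongs to $H^1_0(O)$ and equals $v$ on $Q$. If these energies were bounded as $Q$ increases to $O$, then $v$ would be a harmonic element of $H^1_0(O)$, hence zero. So $M_v$ has infinite mass for every positive harmonic function $v$.

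{\sl Step 3: the link is independent of the excursions.}
The eigenvalues of the matrix $(c^{\ell(\pi,L)})$ are the products of $c+2j-i-1$ over the boxes $(i,j)$ of the Young diagrams of size $m$; see \cite{CM,ZJ}. They are non-zero because $0<c<1$. Each row of the matrix has sum $s_m=c(c+2)\cdots(c+2m-2)$. By Step 2, the right-hand side of \eqref{egram} is $q^{\otimes2m}$ for all $\pi$. Hence $\zeta_L=q^{\otimes2m}/s_m$ for all $L$.

This holds for every $Q$. So under the $m$-th factorial moment measure, the link is independent of the excursions and has law $c^{\ell(\pi_0,L)}/s_m$. Under this law, two given ends of different excursions are paired with probability $s_{m-1}/s_m=1/(c+2m-2)$.

{\sl Step 4: all excursions start and end at one point.}
Under $M_v$, an excursion continues after hitting $Q$ as the Doob $v$-transform of Brownian motion. Since excursions are pieces of continuous loops, this process converges to a point of $\partial O$. For a closed set $K$, let $v_K(z)$ be $v(z)$ times the probability that the process from $z$ ends in $K$. Then $v_K$ is harmonic, and $M_{v_K}$ is the restriction of $M_v$ to the excursions with both ends in $K$.

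Suppose that the law of the limit point is not a Dirac mass. There are then closed sets $K_1,K_2$ at distance $\delta>0$ with $v_{K_1},v_{K_2}>0$. For $i=1,2$, choose a set of excursions with both ends in $K_i$ and with finite mass $n_i$. By Step 2, we can take $n_i$ arbitrarily large. Let $N_i$ be the number of elements of $\cE_O$ in this set.

For a tuple of $m$ excursions from each set, let $R$ be the number of pairs of the link that join the two groups. By Step 3, the mean of $R$ is $4m^2/(c+4m-2)\ge m$. On the other hand, $R\le\min(H,2m)$, where $H$ is the maximal number of disjoint time intervals on which the loops of $\Lambda$ have diameter at least $\delta$. Note that $H$ is almost surely finite. We obtain
\[
E^*\big[\min(H,2m)\,N_1^mN_2^m\big]\ge m\,n_1^mn_2^m .
\]
The $N_i$ are Poisson variables, so letting $n_1,n_2\to\infty$ gives $E^*[\min(H,2m)]\ge m$ for all $m$. This is impossible, since $\min(H,2m)/m$ tends boundedly to $0$. So all excursions start and end at a single point $\xi\in A\cap\U$.

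{\sl Step 5: one point cannot carry that many excursions.}
Let $n(r)$ be the $M_v$-mass of the excursions that leave the disc $D(\xi,r)$. It is finite, because $\cE_O$ contains only finitely many of them. As in Step 2, $v$ agrees outside $\overline D(\xi,r)$ with an element of $H^1_0(O)$, and
\[
I(r):=\int_{O\setminus D(\xi,r)}|\nabla v|^2\le2n(r).
\]
Extend $v$ by zero outside $O$. The component of $\xi$ in $A$ is not a point, so every small circle around $\xi$ meets $A$. Caccioppoli's inequality, followed by the Poincar\'e inequality on these circles, gives for small $r$
\[
I(2r)\le\mathrm{const}\cdot r^{-2}\int_{r<|z-\xi|<2r}v^2\le\mathrm{const}\cdot\big(I(r)-I(2r)\big).
\]
Hence $n(r)\ge r^{-\theta}$ for some $\theta>0$ and all small $r$. So almost surely, for all small dyadic $r$, at least $r^{-\theta}/2$ excursions from $\xi$ leave $D(\xi,r)$.

For $z\in(r/8)\Z^2$ with $D(z,r)\subset\U$, let $N(z,r)$ be the number of elements of $\cE_{D(z,r/2)}$ that hit $\overline D(z,r/4)$. For the point $z$ closest to $\xi$, we have just shown that $N(z,r)\ge r^{-\theta}/2$. But Lemma \ref{lmecke} with $\Psi=1$, together with scaling, bounds the $m$-th moment of $N(z,r)$ by a constant times $|\log r|^m$, uniformly in $z$. By the Borel--Cantelli lemma, almost surely $\max_zN(z,r)=o(r^{-\eps})$ for every $\eps>0$. This contradiction completes the proof.
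\end{proof}

\section{Level lines and multiply connected regions}\label{S5}

We now prove Corollary \ref{cor}. Its fourth statement follows from Theorem \ref{main}(4) and Lemma \ref{lface}, since some loops do touch $\gamma$ \cite{QW1,En}. From now on $c=1$.

\begin{proof}[Proof of statements (1) and (2)]
In both cases, let $X$ record the explored sets and the absolute values of their labels. Then $(A,X)$ is local and is a function of $\phi$. We must check that it does not depend on the signs.

Let $\tau_C$ be the product of $\sigma_C$ and of the sign of the innermost cluster that surrounds $C$, with $\tau_C=\sigma_C$ for outermost clusters. Given $\cC$, the $\tau_C$ are independent fair signs, and they determine the $\sigma_C$. Flipping one $\tau_C$ changes $\phi$ into $-\phi$ inside the outer boundary of $C$. By Kolmogorov's zero-one law, it suffices to show that $(A,X)$ is unchanged by each such flip.

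In (1), the flip amounts to changing the signs of all labels on and inside a loop whose parent has label $0$. This preserves the law of the labelled nested CLE$_4$, and it changes neither the loops nor the absolute values of the labels.

In (2), the field in the holes of the outermost clusters is a GFF given $(A,X)$, these clusters and their signs. So $(A,X)$ is a function of the outermost clusters and their signs, and flips of deeper clusters do not affect it. A flip of an outermost cluster $C$ does not affect it either, because it leaves $\sigma_C\phi$ unchanged inside the outer boundary of $C$.

By Proposition \ref{pequiv}, $(A,X)$ is a stopping set. In each component of $O$, the function $h$ is a constant whose absolute value is $\cA$-measurable. Both statements now follow from \eqref{emain}.
\end{proof}

For the third statement, we need the height gap on inner boundaries as well as outer ones. Let $F$ be a face of a cluster $C$, and let $\Omega$ be the complement of $\overline F$. Let $\psi$ be a conformal map from $\Omega$ onto $\U$ that sends a given rational point to $0$. Let $f_n$ be a smooth radial probability density supported in $\{2^{-n-1}<1-|w|<2^{-n}\}$. For $p\in\Z$, put
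\[
\rho_{n,p}=|\psi'|^2\,(f_n\circ\psi)\,(\psi/|\psi|)^p .
\]

\begin{lemma}\label{lgap}
Almost surely, for all such $C$, $F$, $\psi$ and $p$, we have $\nu_C(\rho_{n,p})\to2\lambda\one_{p=0}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Suppose first that $F$ is the unbounded face of the $j$-th cluster around the rational point. By (b), $\sigma_C\phi-2\lambda$ is conditionally a GFF in $\Omega$. So $E|\sigma_C\phi(\rho_{n,p})-2\lambda\one_{p=0}|^2=O(2^{-n})$. Taking the conditional expectation given $\cC$ yields the same bound for $\nu_C(\rho_{n,p})$. We conclude by the Borel--Cantelli lemma. The same argument works for any fixed countable set of base points.

Now let $F$ be a bounded face, containing a closed rational disc $D$. Delete the loops that meet $D$. Add an independent Poisson family of the Brownian loops in the complement of $D$ that are not contained in $\U$. We obtain a critical loop-soup in the complement of $D$, which is a disc of the Riemann sphere.

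The new loops that meet $C$ have finite total mass. So with positive conditional probability given $\Lambda$, there are none. In that case $C$ is a cluster of the new loop-soup, and $\partial F$ is its outer boundary as seen from $\partial D$. Under a M\"obius map $\chi$, the Minkowski content $\nu_C$ becomes $\chi_*(|\chi'|^2\nu_C)$, so the numbers $\nu_C(\rho_{n,p})$ are unchanged. A failure with positive probability would therefore contradict the first case.
\end{proof}

\begin{proof}[Proof of statement (3)]
Let $C_j$ be the cluster of which $F_j$ is a face. Only these clusters meet $\partial O$, so only they contribute to $h$.

Build $\rho_{n,p}$ from $F_j$, which is determined by $A$. Given $\cA$, the field $\phi-h$ is a GFF in $O$, and $G_O\le G_\Omega$. So $(\phi-h)(\rho_{n,p})\to0$ in probability. Taking the coefficient of $\sigma_C$ and using Lemma \ref{lgap}, we find that $h_C(\rho_{n,p})\to2\lambda\one_{p=0}\one_{C=C_j}$.

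The function $h_C\circ\psi^{-1}-2\lambda\one_{C=C_j}$ is harmonic in an annulus $\{r_0<|w|<1\}$, and all its Fourier coefficients vanish at radius $1$. Its Laurent expansion shows that it extends by reflection, with value $0$ on the unit circle. Thus $h$ is the harmonic function $h^s$ with boundary values $2\lambda s_j$ on $\partial F_j$, where $s_j=\sigma_{C_j}$.

Let $P_0$ be the law of the Poisson point process with intensity $M_{2\lambda}$ in $O$. Let $N_j$ be the number of excursions with exactly one endpoint on $\partial F_j$, which is finite. On the excursions from $\partial F_i$ to $\partial F_j$, the measure $M_{h^s}$ equals $s_is_jM_{2\lambda}$. Hence
\[
\exp(-M_{h^s}(g))=E_0\Big[\prod_js_j^{N_j}\prod_e(1-g(e))\Big]\Big/E_0\Big[\prod_js_j^{N_j}\Big].
\]
Average over the conditional law of $s$ and use \eqref{emain}. This shows that the conditional law of $\cE_O$ has a density with respect to $P_0$ that depends only on the parities of the $N_j$. The excursions come from closed loops, so all $N_j$ are almost surely even. The density is therefore a constant times the indicator of this event.
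\end{proof}

\section{Remarks}\label{S6}

\subsection{The information must come from the clusters}
Item (1) of Theorem \ref{main} survives further conditioning on the loops that meet $A$, but \eqref{emain} does not. For example, take $A$ deterministic and let $X$ be the number of excursions that hit $Q$. With $g=1$, the left-hand side of \eqref{emain} vanishes on $\{X\ge1\}$, while the right-hand side is positive.

\subsection{Local sets that depend on the signs}
Let $A$ be any local set determined by $\phi$. Given $\cC$, it is independent of $\Lambda$. So Proposition \ref{pequiv} applies to it, with a second field $\phi'$ built from fresh signs. The loops that avoid $A$ form an independent loop-soup if and only if $A$ is also local for $\phi'$. In that case, Theorem \ref{main} describes the excursions in terms of $\phi'$. The theorem therefore covers every such local set for which the first half of the decomposition is true.

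\subsection{What we have not proved}
For $c<1$, we do not compute the law of the excursions away from a general stopping set. Also, the assumption on one-point components is used only in Step 5. Without it, our proof shows that a Poisson point process of excursions in a component of $O$ must start and end at a single point, which is by itself a component of $A$. We do not know whether such a stopping set exists.

\end{document}
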